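\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Xres}{X^{\mathrm{sp}}_{\mathrm{res}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hydrogen-like operators by integration by parts]{Low-energy asymptotics of hydrogen-like operators by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take an attractive Coulomb-like potential on an asymptotically conic manifold. Sussman proved that the limiting resolvent sends a Schwartz function to an explicit WKB wave times an amplitude which is polyhomogeneous jointly in the energy and the inverse radius, down to zero energy. His proof rests on a second-microlocal pseudodifferential calculus built for the purpose. We give a short proof of the same theorem, with the same index set, from two integration-by-parts identities and some scalar ordinary differential equations. No microlocal analysis is used. Nor is the limiting absorption principle at fixed energy, which is obtained along the way.
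\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An outgoing wave of energy $E=\sigma^2>0$ in the potential $-\Z/r$ oscillates like $e^{i\sigma r}r^{i\Z/2\sigma}$. This expression has no limit as $\sigma\to0$. Yet if $\Z>0$ there are still outgoing waves at $E=0$, and they oscillate like $e^{2i\sqrt{\Z r}}$. The Liouville--Green phase $\int(E+\Z/r)^{1/2}\,dr$ covers both cases. The main theorem of \cite{Sus} says that, once the Liouville--Green wave is divided out of an outgoing solution, what remains has a full asymptotic expansion in every regime, including the one in which $r\to\infty$ with $Er$ fixed.

There is an elementary reason for this. In the variable $t=\log r$, the amplitude $w$ satisfies an equation of the form
\begin{equation}\label{eq:model}
\partial_t^2w+(2i\lambda-\mu)\partial_tw-Aw+pw=F,\qquad
\lambda=r\sqrt{E+\Z/r},\qquad \mu=\partial_t\log\lambda .
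\end{equation}
Here $A\ge0$ is an angular Laplacian and $p$ is bounded. The only large coefficient is $2i\lambda$. It is purely imaginary, so it disappears when we multiply by $\partial_t\bar w$ and take real parts. The coefficient that survives is $\mu$, and
\[
\tfrac12\le\mu\le1\qquad\text{for all }E\ge0,
\]
because the potential is attractive. So the most basic energy estimate for \eqref{eq:model} does not degenerate at $E=0$. Once it has shown that $w$ does not oscillate, we can read \eqref{eq:model} as a transport equation, $\partial_tw=O(\lambda^{-1})$, and integrate repeatedly to get the expansion.

\subsection{Technical introduction}

At fixed $E>0$, the structure of the resolvent output on asymptotically conic manifolds is due to Melrose \cite{Mel}. Vasy \cite{Vas} recast the theory in terms of the operator conjugated by the outgoing oscillation. For slowly decaying potentials on Euclidean space, the limit $E\to0$ was studied by Yafaev \cite{Yaf}, Nakamura \cite{Nak}, Fournais--Skibsted \cite{FS}, Derezi\'nski--Skibsted \cite{DS} and Skibsted \cite{Ski}. Complete asymptotics were obtained in \cite{Sus}. That proof constructs a pseudodifferential calculus with five orders, proves propagation and radial point estimates in it, and combines them with a normal operator estimate and the main theorem of \cite{Vas}. We know of no other proof.

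The closest work in method is that of Ito--Tagawa \cite{IT}, which builds on Ito--Skibsted \cite{IS}. On $\mathbb R^d$, and without microlocal analysis, they prove Rellich's theorem, first-order radiation condition bounds and H\"older continuity of the resolvent down to zero energy. They need little regularity of the potential, and they do not treat higher derivatives or expansions. In one dimension, Hoshiya--Taira \cite{HT} obtain uniform WKB formulas by ODE methods.

We now recall the setting. Let $X$ be a compact connected manifold with boundary $Y$, and let $x$, which plays the role of $1/r$, be a boundary defining function. The space $\calS(X)$ consists of the smooth functions vanishing to infinite order at $Y$, and $X_{1/2}$ is $X$ with $x^{1/2}$ as boundary defining function. The manifold with corners $\Xres$ is obtained from $[0,\infty)_E\times X$ by blowing up $\{0\}\times Y$ and adjoining the square root of a defining function of the front face. Over a collar $[0,x_0]_x\times Y_y$, it has coordinates
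\[
\rho=(E+x)^{1/2},\qquad z=\frac{E}{E+x}\in[0,1],\qquad y,
\]
and faces $\mathrm{zf}=\{z=0\}$, $\mathrm{tf}=\{\rho=0\}$, $\mathrm{bf}=\{z=1\}$.

Given $E_0>0$, let $\calA^s$ be the space of smooth functions $v$ on $Q=[0,E_0]\times(0,x_0]\times Y$ such that
\begin{equation}\label{eq:A}
|\partial_E^j\partial_x^l\partial_y^\alpha v|\le C_{jl\alpha}\,\rho^{s-2j-2l}\qquad\text{for all }j,l,\alpha .
\end{equation}
We have
\begin{equation}\label{eq:fields}
\rho^2\partial_E=\tfrac12\rho\partial_\rho+(1-z)\partial_z,\qquad
\rho^2\partial_x=\tfrac12\rho\partial_\rho-z\partial_z .
\end{equation}
So \eqref{eq:A} says that all derivatives of $v$ along $\rho\partial_\rho$, $\partial_z$, $\partial_y$ are $O(\rho^s)$. In other words, $v$ is conormal of order $s$ at tf and smooth up to zf and bf.

The result to be proved is \cite[Theorem 1.2]{Sus}, together with the description of the logarithms in \cite[Remark 2]{Sus}. (Numbers refer to the February 2025 arXiv version.)

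\begin{theorem}[Main theorem]\label{thm:main}
Let $\dim X=n\ge2$, and let $g$ be a Riemannian metric on $X^\circ$ which in a collar has the form
\begin{equation}\label{eq:g}
g=\frac{dx^2}{x^4}+\frac{g_Y}{x^2}-a\frac{dx^2}{x^3}+\frac{\Gamma\odot dx}{x^2}+\frac{h_1}{x}
+x^2C^\infty(X;{}^{\mathrm{sc}}\mathrm{Sym}^2T^*X).
\end{equation}
Here $a\in\mathbb R$, and $g_Y,\Gamma,h_1$ are a metric, a one-form and a symmetric two-tensor on $Y$. Let $\Z>0$ and $V\in x^2C^\infty(X;\mathbb R)$, and let $R(E;\Z)$ denote the inverse of $\triangle_g-\Z x+V-E$. For $E=\sigma^2\ge0$ with $b=\Z-aE>0$, put
\begin{equation}\label{eq:Phi}
\Phi=\frac{\sqrt{E+bx}}{x}+\frac b\sigma\operatorname{arcsinh}\frac{\sigma}{\sqrt{bx}}
=\frac{\sqrt{E+bx}}{x}+\int_0^1\frac{b\,ds}{\sqrt{s^2E+bx}} .
\end{equation}
Then the following hold for every $f\in\calS(X)$.
\begin{enumerate}[label=(\Roman*)]
\item The limits $u_\pm=R(E\pm i0;\Z)f$, for $E>0$, and $u_\pm=R(0;\Z\pm i0)f$, for $E=0$, exist in $\calS'(X)$.
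\item The function $u_{0,\pm}$ defined, for $E\geq 0$, by
\[
u_\pm=e^{\pm i\Phi}x^{(n-1)/2}(E+\Z x)^{-1/4}u_{0,\pm}
\]
is polyhomogeneous on $\Xres\cap\{aE<\Z\}$, conormal of order zero, and smooth away from $\mathrm{tf}$. More precisely, there are $c_{k,\kappa}\in C^\infty([0,1]\times Y)$ such that, whenever $aE_0<\Z$,
\begin{equation}\label{eq:expansion}
u_{0,\pm}-\sum_{k+2\kappa\le N}\rho^k(E\log\rho)^\kappa c_{k,\kappa}(z,y)\in\calA^{N+1/2}\qquad(N=0,1,2,\dots).
\end{equation}
\item The restriction of $u_{0,\pm}$ to $\mathrm{zf}$ belongs to $C^\infty(X_{1/2})$.
\end{enumerate}
\end{theorem}

Since $E=\rho^2z$, the index set at tf is $\{(k,\kappa):\kappa\le\lfloor k/2\rfloor\}$, and the coefficient of $\log^\kappa\rho$ vanishes to order $\kappa$ at zf. The statement does not depend on the choice of collar, as long as $x$ is kept fixed.

\begin{remark}
Our $a$ is the constant $a_{00}$ of \cite{Sus}, with the sign used in the proof there \cite[Proposition 6.2]{Sus}. The metric displayed in \cite[Theorem 1.2]{Sus} has $+a_{00}\,dx^2/x^3$. This is a misprint: \eqref{eq:Phi} solves the eikonal equation to the required order only with the sign in \eqref{eq:g}.
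\end{remark}

\begin{remark}
The proof applies without change if $f$ depends smoothly on $E$. We do not reprove the results of \cite{Sus} that go beyond its main theorem, such as the estimates in leC-Sobolev spaces and the extension to non-classical coefficients.
\end{remark}

\subsection{Preliminaries and outline}\label{ss:prelim}

Fix $E_0>0$ with $aE_0<\Z$. From now on $E\in[0,E_0]$, so that $b$ is bounded below. Constants are independent of $E$, except in \S\ref{ss:lap}. We write $P=\triangle_g-\Z x+V-E$.

Besides interior elliptic estimates and basic functional analysis, we use three standard facts.
\begin{enumerate}[label=(\Alph*)]
\item The Robin problem for a Laplace-type operator on a compact manifold with boundary has index zero, and smooth data give smooth solutions.
\item A solution of a Laplace-type equation with smooth coefficients on a connected manifold vanishes identically if it vanishes on a nonempty open set \cite{Aro}.
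\item The Laplacian of a complete metric, taken with respect to any smooth positive density, is essentially self-adjoint on $C_c^\infty$ \cite[Chapter 11]{Gri}.
\end{enumerate}

Fact (C) only serves to define the resolvents. Put $\nu=1$ if $E>0$ and $\nu=x$ if $E=0$. Then $\nu^{-1}P$ is the Laplacian of the complete metric $\nu g$ with respect to the density $\nu\,dg$, plus a bounded real potential. So it is self-adjoint on $\mathcal H=L^2(X,\nu\,dg)$, and its domain contains $\calS(X)$. For $\epsilon>0$, set
\begin{equation}\label{eq:Reps}
R_\epsilon f=(\nu^{-1}P-i\epsilon)^{-1}\nu^{-1}f,\qquad\text{so that}\qquad
\|R_\epsilon f\|_{\mathcal H}\le\epsilon^{-1}\|\nu^{-1}f\|_{\mathcal H}.
\end{equation}
This is $R(E+i\epsilon;\Z)f$ if $E>0$. If $E=0$, it is the function $R(0;\Z+i\epsilon)f$ of \cite[\S4]{Sus}.

In \S\ref{sec:conj} we bring the equation to the form \eqref{eq:model}. In \S\ref{sec:est} we invert it on symbols, uniformly in $E$. We do this by solving on $\{t\le R\}$ with the boundary condition $\partial_tw=0$ and letting $R\to\infty$, so no regularization argument is needed. The theorem is deduced in \S\ref{sec:proof}.

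Most of the individual devices are old.
\begin{itemize}
\item The conjugation and the phase come from \cite{Vas,Sus}. So does the plan of \S\ref{ss:smooth}--\ref{ss:asymp}, which is to differentiate the resolvent identity and then iterate the transport equation.
\item Treating the equation as an ODE with operator coefficients follows \cite{Sai}. The normal form is in the spirit of \cite{JS}.
\item The multiplier is that of Morawetz--Ludwig \cite{ML} and Ikebe--Sait\=o \cite{IkS}. It is the stationary form of the $r^p$ multiplier of Dafermos--Rodnianski \cite{DR}.
\item Combining it with the flux identity, and removing a compact error by a uniqueness theorem, is the scheme of \cite{IkS}. The uniqueness proof is of Kato--Carleman type \cite{Kat}.
\item Truncation by an impedance condition is standard for the Helmholtz equation; see for example \cite{MS}.
\end{itemize}
What we add is the observation that, in the form \eqref{eq:model}, these devices give regularity of all orders uniformly down to $E=0$, and that this is all the expansion requires.

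\section{The conjugated operator}\label{sec:conj}

Put $t=-\log x$, and let a prime denote $\partial_t$. Set
\begin{equation}\label{eq:lambda}
\lambda=\frac{\sqrt{E+bx}}{x},\qquad
\mu=\frac{\lambda'}{\lambda}=\frac12+\frac{E}{2(E+bx)} .
\end{equation}
Differentiating \eqref{eq:Phi} gives $\Phi'=\lambda$. Note that $\mu\ge\frac12$ and $\lambda\ge ce^{t/2}$. The functions $\mu$ and $x\lambda/\rho=(z+b(1-z))^{1/2}$ are smooth and positive on $\Xres\cap\{E\le E_0\}$.

\begin{proposition}\label{prop:normal}
There are functions $\Omega,\theta$, with $x\Omega$ and $x^{-(n-2)/2}\theta$ smooth and positive on $X$, such that
\begin{equation}\label{eq:normal}
\theta^{-1}\Omega^2P\,\theta=\hat\triangle-\lambda^2+q .
\end{equation}
Here $q$ is affine in $(E,\Z)$ with coefficients in $C^\infty(X;\mathbb R)$, and $\hat\triangle$ is the Laplacian of a metric $\hat g$ with respect to a density $\omega$. In a suitable collar $\{x\le x_0\}$,
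\[
\hat\triangle=-\partial_t^2+A(t),\qquad \int_Y (A(t)v)\,\bar v\,dy=\int_Y|d_yv|^2_{h(x)}\,dy,
\]
where $h(x)$, $0\le x\le x_0$, is a smooth family of metrics on $Y$ and $dy$ is the density of $h(0)$.
\end{proposition}

\begin{proof}
Let $\Omega=|dx/x|_g^{-1}$ near $Y$, extended positively to the interior, and let $\hat g=\Omega^{-2}g$. By \eqref{eq:g},
\begin{equation}\label{eq:Omega}
\Omega^2\in x^{-2}\big(1-ax+x^2C^\infty(X)\big).
\end{equation}
Also, $\hat g$ equals $dx^2/x^2+g_Y$ plus $x$ times a smooth quadratic form in $dx/x$ and $dy$. Hence the vector field $x^{-1}\nabla^{\hat g}\log x$ is smooth up to $Y$. Applied to $x$ it gives $|dx/x|_{\hat g}^2=1$, and it is orthogonal to the level sets of $x$. Its flow therefore defines a collar in which $\hat g=dt^2+h(x)$.

Choose a smooth positive density $\omega$ on $X^\circ$ that equals $dt\,dy$ in this collar, and define $\theta$ by $\theta^{-2}\omega=\Omega^{n-2}d\hat g$. Let $d^*$ be the adjoint of $d$ with respect to $\hat g$ and $\omega$, and let $\hat\triangle=d^*d$. Then $\triangle_g=\Omega^{-2}\theta^2d^*\theta^{-2}d$, which gives
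\[
\theta^{-1}\Omega^2\triangle_g\,\theta=\hat\triangle-\theta\,\hat\triangle(\theta^{-1}).
\]
The last term is multiplication by an element of $C^\infty(X)$, as is $\Omega^2V$. By \eqref{eq:Omega}, so is $\Omega^2(E+\Z x)-\lambda^2$.
\end{proof}

We use this collar from now on, and write $t_0=-\log x_0$ and $X_R=\{t\le R\}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(Y,dy)$, with the inner product linear in the first slot. Since $h$ is smooth in $x=e^{-t}$, there is $C_0>0$ such that
\begin{equation}\label{eq:Aprime}
|\langle A'v,v\rangle|\le C_0e^{-t}\langle Av,v\rangle .
\end{equation}

Define the outgoing wave $W$ and the conjugated operator $L=L_E$ by
\begin{equation}\label{eq:L}
W=\theta\lambda^{-1/2}e^{i\Phi},\qquad L=-W^{-1}\Omega^2PW .
\end{equation}
Conjugation by $\lambda^{-1/2}e^{i\Phi}$ turns $\partial_t$ into $\partial_t+i\lambda-\mu/2$. So, in the collar,
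\begin{equation}\label{eq:Lcollar}
L=2i\lambda\partial_t+B,\qquad B=\partial_t^2-\mu\partial_t-A+p,\qquad p=\tfrac14\mu^2-\tfrac12\mu'-q .
\end{equation}
The function $p$ is real. As an operator in $\partial_t=-x\partial_x$ and $\partial_y$, $B$ has coefficients that are smooth on $\Xres$.

Let $S^s$ be the Fr\'echet space of $v\in C^\infty(X^\circ)$ such that $e^{-st}\partial_t^j\partial_y^\alpha v$ is bounded in the collar for all $j,\alpha$. Uniformly in $E$, the coefficients of $B$ are bounded in $S^0$, and $\lambda^{-1}$ is bounded in $S^{-1/2}$.

Fix a smooth function $\chi$ that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $s\ge0$, write $s_-=\max\{s-\frac13,0\}$.

\begin{lemma}\label{lem:transport}
Let $s\ge0$. The following hold with bounds uniform in $E$.
\begin{enumerate}[label=(\alph*)]
\item If $v\in S^s$ and $Iv=\chi(t-t_0)\int_{t_0}^t(2i\lambda)^{-1}v\,dt$, then $Iv$ and $v-LIv$ lie in $S^{s_-}$.
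\item If $w\in S^s$ and $Lw\in S^0$, then $w\in S^0$, and $\lambda w'\in S^0$ in the collar.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s-\frac12\le s_--\frac16$, integration from $t_0$ maps $S^{s-1/2}$ to $S^{s_-}$. This gives (a), because $v-LIv=-BIv$ for $t\ge t_0+1$. For (b), the identity $2i\lambda w'=Lw-Bw$ gives $w\in S^{s_-}$ in the same way. Repeat until $s=0$.
\end{proof}

\section{Multiplier estimates}\label{sec:est}

We use two identities, each checked by differentiating. First, let $m,\gamma$ be real functions of $t$, let $\beta$ be a complex one, and let $G=v''+\beta v'+\gamma v-Av$. Then
\begin{multline}\label{eq:energy}
\Big[m\big(\|v'\|^2+\gamma\|v\|^2-\langle Av,v\rangle\big)\Big]'
=2m\Re\langle G,v'\rangle+(m'-2m\Re\beta)\|v'\|^2\\
+(m\gamma)'\|v\|^2-\langle(mA)'v,v\rangle .
\end{multline}
Second, the flux $J(v)=\|v\|^2+\lambda^{-1}\Im\langle v',v\rangle$ satisfies
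\begin{equation}\label{eq:flux}
J(v)'=\lambda^{-1}\Im\langle(L-p)v,v\rangle .
\end{equation}
If $U=\lambda^{-1/2}e^{i\Phi}w$, then $J(w)=\Im\langle U',U\rangle$. So Green's formula for \eqref{eq:normal} gives
\begin{equation}\label{eq:green}
Lw=0\text{ on }X_R\quad\Longrightarrow\quad J(w)=0\text{ at }t=R .
\end{equation}

\subsection{Angular regularity}

For functions on $[t_0,R]\times Y$, with $R\le\infty$, put
\[
\|v\|_\ell^2=\int_{t_0}^Re^{-t/2}\|v(t)\|^2_{H^\ell(Y)}\,dt .
\]

\begin{proposition}\label{prop:exterior}
For each integer $j\ge0$ there are $T_j\ge t_0$ and $C_j$, independent of $E$ and $R<\infty$, such that
\[
\|v'\|_{2j}+\|v\|_{2j+1}\le C_j\|Lv\|_{2j}
\]
for every smooth $v$ on $[t_0,R]\times Y$ that is supported in $\{t>T_j\}$ and has $v'=0$ at $t=R$.
\end{proposition}

\begin{proof}
Let $v$ be supported in $\{t>T\}$, where $C_0e^{-T}\le\frac14$, and put $G=(L-p)v$. Integrate \eqref{eq:energy} with $m=e^{-t/2}$, $\beta=2i\lambda-\mu$ and $\gamma=0$. The boundary term is $-m\langle Av,v\rangle|_{t=R}\le0$. Moreover
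\[
m'-2m\Re\beta=(2\mu-\tfrac12)m\ge\tfrac12m,\qquad -(mA)'\ge\tfrac14mA,
\]
the latter by \eqref{eq:Aprime}. Therefore
\[
\tfrac12\|v'\|_0^2+\tfrac14\int m\langle Av,v\rangle\,dt\le2\|G\|_0\|v'\|_0 .
\]
Next, integrate $(mJ)'=-\frac12mJ+m\lambda^{-1}\Im\langle G,v\rangle$, which follows from \eqref{eq:flux}. The boundary term is $m\|v\|^2|_{t=R}\ge0$, and $\lambda^{-1}\le Ce^{-T/2}$ on the support of $v$. So
\[
\|v\|_0^2\le Ce^{-T/2}\big(\|G\|_0+\|v'\|_0\big)\|v\|_0 .
\]
Together these give, with $C$ independent of $T$,
\begin{equation}\label{eq:basic}
\|v'\|_0+\|v\|_1+e^{T/2}\|v\|_0\le C\|(L-p)v\|_0 .
\end{equation}

Let $\Lambda=1+\triangle_{h(0)}$. Then $\Lambda^jv$ satisfies the same support and boundary conditions as $v$. Since $A-\triangle_{h(0)}$ has coefficients that are $O(e^{-t})$ in $C^\infty(Y)$, the commutator $[L-p,\Lambda^j]=-[A,\Lambda^j]$ is a differential operator on $Y$ of order $2j+1$ with coefficients $O(e^{-t})$. Applying \eqref{eq:basic} to $\Lambda^jv$ gives
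\[
\|v'\|_{2j}+\|v\|_{2j+1}+e^{T/2}\|v\|_{2j}\le C_j\big(\|Lv\|_{2j}+\|v\|_{2j}+e^{-T}\|v\|_{2j+1}\big).
\]
For $T$ large, the last two terms are absorbed by the left-hand side.
\end{proof}

\subsection{Radial regularity}

\begin{proposition}\label{prop:radial}
Let $w\in C^\infty(X^\circ)$ satisfy $Lw=F\in S^0$. Suppose that $\|w\|_\ell+\|w'\|_\ell<\infty$ for every $\ell$, with $R=\infty$. Then $w\in S^0$. Its bounds in the collar are controlled, uniformly in $E$, by these norms and the seminorms of $F$.
\end{proposition}

\begin{proof}
In this proof, $O(\cdot)$ denotes a bound in $H^\ell(Y)$ for every $\ell$. We show by induction on $j$ that
\begin{equation}\label{eq:Hj}
\partial_t^kw=O(e^{t/4})\qquad\text{for }k\le j .
\end{equation}
The case $j=0$ is the one-dimensional Sobolev inequality.

Let $D=\lambda^{-1}\partial_t$, which is differentiation with respect to $\Phi$. All derivatives of $\mu$ are bounded, so \eqref{eq:Hj} is equivalent to $D^kw=O(\lambda^{-k}e^{t/4})$ for $k\le j$. In terms of $D$, the equation reads
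\[
(D+2i)Dw=\lambda^{-2}G,\qquad G=F+(A-p)w .
\]
Assume \eqref{eq:Hj}. Then $G$ satisfies the same bounds, so $D^k(\lambda^{-2}G)=O(\lambda^{-k-2}e^{t/4})$ for $k\le j$. The function $\zeta=D^{j+1}w$ therefore obeys
\begin{equation}\label{eq:zeta}
\partial_t(e^{2i\Phi}\zeta)=\lambda e^{2i\Phi}D^j(\lambda^{-2}G)=O(\lambda^{-j-1}e^{t/4}).
\end{equation}

Moreover, $\zeta$ tends to $0$ in $H^\ell(Y)$ along some sequence $t\to\infty$. For $j=0$, this holds because $\zeta=\lambda^{-1}w'$ is square integrable in $t$. For $j\ge1$, it holds because $\zeta=-2iD^jw+D^{j-1}(\lambda^{-2}G)=O(e^{-t/4})$. So we may integrate \eqref{eq:zeta} from infinity. As $\lambda(s)\ge e^{(s-t)/2}\lambda(t)$ for $s\ge t$, the result is $\zeta=O(\lambda^{-j-1}e^{t/4})$. This completes the induction.

Thus $w\in S^{1/4}$, and Lemma~\ref{lem:transport}(b) gives $w\in S^0$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
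If $w\in S^s$ for some $s$ and $Lw=0$, then $w=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transport}(b), $w\in S^0$ and $w'\in S^{-1/2}$. So $w$ has a limit in $C^\infty(Y)$ as $t\to\infty$, and by \eqref{eq:green} the limit is zero. Hence $w=\int_t^\infty(2i\lambda)^{-1}Bw\,dt$. For $s\le0$, this formula improves $w\in S^s$ to $w\in S^{s-1/2}$. It follows that $w$, and with it $U=\lambda^{-1/2}e^{i\Phi}w$, is Schwartz.

In the collar, $U''+\lambda^2U-AU=qU$. Put $m=\exp(C_0e^{-t})$, so that $(mA)'\le0$ by \eqref{eq:Aprime}, and let $\phi$ be a primitive of $1/m$. Fix $T\geq t_0$ so large that, for $t\ge T$,
\[
m\le2,\qquad |m'|\le1,\qquad (m\lambda^2)'=(2\mu-C_0e^{-t})m\lambda^2\ge1 .
\]
For $\tau\ge1$, the function $v=e^{\tau\phi}\chi(t-T)U$ is Schwartz, and it solves $v''+\beta v'+\gamma v-Av=G$ with
\[
\beta=-2\tau\phi',\qquad \gamma=\lambda^2+\tau^2\phi'^2-\tau\phi'',\qquad G=qv+e^{\tau\phi}[\partial_t^2,\chi(t-T)]U .
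\]
Here $m'-2m\beta=m'+4\tau\ge3\tau$. In $m\gamma=m\lambda^2+\tau^2/m-\tau C_0e^{-t}$ the last two terms are increasing, so $(m\gamma)'\ge1$. Integrating \eqref{eq:energy} gives
\[
\int\big(3\tau\|v'\|^2+\|v\|^2\big)\,dt\le4\int\|G\|\,\|v'\|\,dt,
\qquad\text{and so}\qquad
\int\|v\|^2\,dt\le\frac{4}{3\tau}\int\|G\|^2\,dt .
\]
For large $\tau$ the term $qv$ is absorbed, which leaves $\int\|v\|^2dt\le Ce^{2\tau\phi(T+1)}$. Letting $\tau\to\infty$ shows that $U=0$ for $t>T+1$. By (B), $U=0$.
\end{proof}

\subsection{Upshot}

\begin{proposition}\label{prop:inverse}
Let $s\ge0$. For every $F\in S^s$ there is a unique $w=L_E^{-1}F\in S^s$ with $L_Ew=F$. The operators $L_E^{-1}:S^s\to S^s$, $0\le E\le E_0$, are equicontinuous.
\end{proposition}

\begin{proof}
Uniqueness is Proposition~\ref{prop:unique}. Fix first $F\in S^0$. For $R>t_0$, consider the Robin problem
\[
L_Ew=F\ \text{ on }X_R,\qquad w'=0\ \text{ at }t=R .
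\]
A solution of the homogeneous problem has $w=w'=0$ at $t=R$, by \eqref{eq:green}. Its extension by zero is then a solution on $X^\circ$, which vanishes by (B). So, by (A), the problem has a unique smooth solution $w_{E,R}$.

Apply Proposition~\ref{prop:exterior} to $\chi(t-T_j)w_{E,R}$, and use interior elliptic estimates on $X_{T_j+1}$. For $w=w_{E,R}$ and $R\ge T_j+2$, we get
\begin{equation}\label{eq:apriori}
\|w'\|_{2j}+\|w\|_{2j+1}\le C_j\big(|F|_j+\|w\|_{L^2(X_{T_j+2})}\big),
\end{equation}
where $|F|_j$ is a seminorm on $S^0$. The case $j=0$ allows us to replace $X_{T_j+2}$ by the fixed compact set $K=X_{T_0+2}$, for every $j$ and all large $R$.

This has the following consequence. Suppose that $E_k\to E$, $R_k\to\infty$, the scalars $c_k$ tend to $c$, and $w_k=c_kw_{E_k,R_k}$ is bounded in $L^2(K)$. By \eqref{eq:apriori} and interior regularity, a subsequence converges in $C^\infty(X^\circ)$ to a solution of $L_Ew=cF$. The limit satisfies the hypotheses of Proposition~\ref{prop:radial}, by Fatou's lemma. So $w\in S^0$, with bounds depending only on $cF$ and $\sup_k\|w_k\|_{L^2(K)}$.

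Now suppose that $\|w_{E_k,R_k}\|_{L^2(K)}\to\infty$ for some $E_k\to E$ and $R_k\to\infty$. Taking $c_k$ to be the reciprocal of this norm, we obtain $w\in S^0$ with $L_Ew=0$ and $\|w\|_{L^2(K)}=1$. This contradicts Proposition~\ref{prop:unique}. So $\|w_{E,R}\|_{L^2(K)}$ is bounded for all $E$ and all large $R$. Taking $c_k=1$ and $E_k=E$, we conclude that $L_E^{-1}F$ exists and is bounded in $S^0$ as $E$ varies.

Each $L_E^{-1}$ is continuous on $S^0$ by the closed graph theorem, and the family is equicontinuous by the Banach--Steinhaus theorem. Finally, Lemma~\ref{lem:transport}(a) and the formula $L^{-1}F=IF+L^{-1}(F-LIF)$ reduce the case of $S^s$ to that of $S^{s_-}$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We first deduce the theorem from the three subsections below. By complex conjugation, it is enough to treat the sign $+$. Put
\[
F=-\Omega^2W^{-1}f,\qquad w=L^{-1}F\in S^0,
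\]
so that $P(Ww)=f$. Every derivative of $W^{-1}$, in $E$ and in space, is bounded by a power of $1/x$. So $F$ is a smooth function of $E\in[0,E_0]$ with values in $\calS(X)$.

Let $\calP$ be the set of finite sums of terms $\rho^k(E\log\rho)^\kappa c(z,y)$, with integers $k,\kappa\ge0$ and $c\in C^\infty([0,1]\times Y)$. It is an algebra contained in $\calA^0$. By \eqref{eq:fields}, it is preserved by $x\partial_x$ and $\partial_y$, as is each $\calA^s$. By Taylor's theorem in $\rho$, a smooth function on $\Xres$ lies in $\calP+\calA^s$ for every $s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lap} gives (I), with $u_+=Ww$. Therefore
\[
u_{0,+}=x^{-(n-2)/2}\theta\,\Big(\frac{E+\Z x}{E+bx}\Big)^{1/4}w,
\]
and the factor in front of $w$ is smooth on $\Xres\cap\{E\le E_0\}$. By Proposition~\ref{prop:smooth}, $u_{0,+}$ is smooth on $[0,E_0]\times X^\circ$. By Proposition~\ref{prop:expansion}, it lies in $\calP+\calA^{N+1/2}$ for every $N$. An element of $\calP$ lies in $\calA^{N+1/2}$ exactly when it has no terms with $k+2\kappa\le N$. So the coefficients do not depend on $N$, and \eqref{eq:expansion} follows. As $E_0$ was arbitrary, this proves (II). At $E=0$ the logarithms in \eqref{eq:expansion} vanish and $\rho=x^{1/2}$, which gives (III).
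\end{proof}

\subsection{Smoothness at zf and bf, conormality at tf}\label{ss:smooth}

\begin{proposition}\label{prop:smooth}
For each $j$ there is an $s$ such that $E\mapsto w$ is a $C^j$ map from $[0,E_0]$ to $S^s$.
\end{proposition}

\begin{proof}
Call a family $C^j$ if it is a $C^j$ map into $S^s$ for some $s$. Since $E+bx\ge cx$, the coefficients of $L$ are $C^j$ for every $j$. We show by induction on $j$ that if $G$ is any $C^j$ family, then so is $v=L^{-1}G$. The identity
\[
v_E-v_{\tilde E}=L_E^{-1}\big(G_E-G_{\tilde E}-(L_E-L_{\tilde E})v_{\tilde E}\big)
\]
and equicontinuity give the case $j=0$. If $j\ge1$, divide by $E-\tilde E$ and let $\tilde E\to E$. This gives
\[
\partial_Ev=L^{-1}\big(\partial_EG-(\partial_EL)v\big).
\]
By the inductive hypothesis, applied twice, the right-hand side is $C^{j-1}$.
\end{proof}

These bounds lose powers of $x$, but the equation restores them. Since $\lambda\partial_t=-x\lambda\,\partial_x$, we can write $Lw=F$ on $Q$ as
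\begin{equation}\label{eq:transport}
\partial_xw=\rho^{-1}(B_1w+F_1),\qquad B_1=\frac{\rho}{2ix\lambda}B,\qquad F_1=-\frac{\rho}{2ix\lambda}F .
\end{equation}
Here $B_1$ is an operator in $x\partial_x$ and $\partial_y$ with coefficients smooth on $\Xres$, and $F_1\in\calA^s$ for every $s$.

\begin{proposition}\label{prop:conormal}
We have $w\in\calA^0$.
\end{proposition}

\begin{proof}
Fix $j$, and consider the bounds
\begin{equation}\label{eq:boot}
|\partial_E^k(x\partial_x)^l\partial_y^\alpha w|\le C_{l\alpha}\,\rho^{-2k}x^{-s}\qquad\text{for }k\le j\text{ and all }l,\alpha .
\end{equation}
By Proposition~\ref{prop:smooth}, they hold for some $s\ge0$. By \eqref{eq:transport} and $\rho^{-1}\le x^{-1/2}$, the $x$-derivative of the function estimated in \eqref{eq:boot} is $O(\rho^{-2k}x^{-s-1/2})$. Integrate from $x_0$, using that $\rho^{-2k}$ is nonincreasing in $x$. This gives \eqref{eq:boot} with $s_-$ in place of $s$. After finitely many steps $s=0$.

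Let $\mathcal C$ be the space of functions satisfying \eqref{eq:boot} with $s=0$ for all $j$. It is an $\calA^0$-module, it is preserved by $x\partial_x$ and $\partial_y$, and it contains $w$. Apply $\partial_x^l$ to \eqref{eq:transport} and use $\partial_x^l\,x\partial_x=(x\partial_x+l)\partial_x^l$. By induction on $l$, we find $\partial_x^lw\in\rho^{-2l}\mathcal C$ for all $l$. This implies \eqref{eq:A} with $s=0$.
\end{proof}

\subsection{Asymptotics at tf}\label{ss:asymp}

We need to integrate in $x$ both the terms of an expansion and its remainder.

\begin{lemma}\label{lem:terms}
Every element of $\rho^{-1}\calP$ is the $x$-derivative of an element of $\calP$.
\end{lemma}

\begin{proof}
Consider a term $\rho^{l-2}(E\log\rho)^\kappa c(z,y)$ with $l\ge1$. We claim that
\[
c=(\tfrac l2-z\partial_z)e+\gamma(y)z^{l/2}
\]
for some smooth $e(z,y)$ and $\gamma(y)$, where $\gamma=0$ if $l$ is odd. For the Taylor polynomial of $c$ at $z=0$ of degree $\lfloor l/2\rfloor$, this is clear monomial by monomial. For the Taylor remainder $\tilde c$, take $e=-\int_0^1s^{-1-l/2}\,\tilde c(sz,y)\,ds$.

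By \eqref{eq:fields}, and since $\partial_x(E\log\rho)=z/2$,
\[
\partial_x\Big[\rho^le\,(E\log\rho)^\kappa+\frac{2\gamma}{\kappa+1}E^{l/2-1}(E\log\rho)^{\kappa+1}\Big]
=\rho^{l-2}c\,(E\log\rho)^\kappa+\frac\kappa2\rho^lze\,(E\log\rho)^{\kappa-1}.
\]
The bracket lies in $\calP$, and the last term is handled by induction on $\kappa$.
\end{proof}

\begin{lemma}\label{lem:remainder}
Let $s>0$ not be an even integer. If $v$ is smooth on $Q$ and $\partial_xv\in\calA^{s-2}$, then $v$ is the sum of an element of $\calA^s$ and a polynomial in $E$ with coefficients in $C^\infty(Y)$.
\end{lemma}

\begin{proof}
All the bounds below also hold after differentiation in $y$. For $2j<s$, the function $\partial_x\partial_E^jv|_{E=0}=O(x^{s/2-j-1})$ is integrable at $x=0$. After subtracting a polynomial in $E$, we may therefore assume that $\partial_E^jv|_{E=0}=O(x^{s/2-j})$ for these $j$.

The bounds \eqref{eq:A} with $l\ge1$ are the hypothesis. It remains to show that $\partial_E^jv=O((E+x)^{s/2-j})$. For $2j>s$, integrate $\partial_x\partial_E^jv=O((E+x)^{s/2-j-1})$ from $x=x_0$. For $2j<s$, use downward induction on $j$, integrating $\partial_E^{j+1}v$ from $E=0$.
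\end{proof}

\begin{proposition}\label{prop:expansion}
For every integer $N\ge0$, we have $w\in\calP+\calA^{N-1/2}$.
\end{proposition}

\begin{proof}
The case $N=0$ follows from Proposition~\ref{prop:conormal}. If the claim holds for $N$, then \eqref{eq:transport} gives $\partial_xw\in\rho^{-1}\calP+\calA^{N-3/2}$. By Lemma~\ref{lem:terms}, there is $v\in\calP$ with $\partial_x(w-v)\in\calA^{N-3/2}$. By Lemma~\ref{lem:remainder}, $w-v\in\calP+\calA^{N+1/2}$.
\end{proof}

\subsection{The limiting resolvents}\label{ss:lap}

It remains to identify $Ww$. For $E>0$, we already know that $Ww\in e^{i\sigma/x}x^{(n-1)/2-ib/2\sigma}C^\infty(X)$, so it satisfies the Sommerfeld radiation condition. We now show directly that it is the limit of the resolvents \eqref{eq:Reps}, for every $E\in[0,E_0]$. In this subsection $E$ is fixed, and constants may depend on it.

\begin{proposition}\label{prop:lap}
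As $\epsilon\to0^+$, $R_\epsilon f\to Ww$ in $\calS'(X)$.
\end{proposition}

\begin{proof}
The operator $P_\epsilon=P-i\epsilon\nu$ is obtained from $P$ by replacing $E$ with $E+i\epsilon$ if $E>0$, and $\Z$ with $\Z+i\epsilon$ if $E=0$. For small $\epsilon\ge0$, make the same replacement in $\lambda,\Phi,W,L,F$, using principal branches. The formulas \eqref{eq:L} and \eqref{eq:Lcollar} remain valid. We have
\[
\lambda_\epsilon=\lambda(1+i\epsilon\eta)^{1/2},\qquad
\eta=\begin{cases}(1-ax)/(E+bx)&(E>0),\\ 1/\Z&(E=0),\end{cases}
\]
and $\eta$ is smooth on $X$ and positive near $Y$. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item If $v\in S^0$ and $\lambda v'\in S^0$, then $L_\epsilon v$ is a smooth function of $\epsilon$ with values in $S^0$.
\item Near $Y$ we have $\partial_\epsilon\Im\lambda_\epsilon\ge c\lambda$, and so $\partial_\epsilon\Im\Phi_\epsilon\ge cx^{-1/2}-C$ on $X^\circ$. Hence $W_\epsilon$ is Schwartz for $\epsilon>0$, and $|W_\epsilon|\le C|W_{\tilde\epsilon}|$ for $0\le\tilde\epsilon\le\epsilon$. In particular, $|W_\epsilon|\le Cx^{(n-2)/2}$.
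\end{enumerate}

Let a dot denote $\partial_\epsilon$ at $\epsilon=0$. By Lemma~\ref{lem:transport}(b), (i) applies to $w$, and then also to
\[
w_1=L^{-1}(\dot F-\dot Lw)\in S^0 .
\]
So $L_\epsilon(w+\epsilon w_1)=F+\epsilon\dot F+O(\epsilon^2)$ uniformly on $X^\circ$. By Taylor's theorem and (ii),
\[
|W_\epsilon(F_\epsilon-F-\epsilon\dot F)|\le C\epsilon^2\sup_{0\le\tilde\epsilon\le\epsilon}|W_{\tilde\epsilon}\,\partial_{\tilde\epsilon}^2F_{\tilde\epsilon}|\le C\epsilon^2x^{-C}|f| .
\]
The Schwartz function $u_\epsilon=W_\epsilon(w+\epsilon w_1)$ therefore satisfies
\[
P_\epsilon u_\epsilon-f=\Omega^{-2}W_\epsilon\big(F_\epsilon-L_\epsilon(w+\epsilon w_1)\big)=O(\epsilon^2x^{(n+2)/2}).
\]
Since $dg$ is comparable to $x^{-n-1}dx\,dy$ and $\nu\ge cx$, it follows that $\|\nu^{-1}(P_\epsilon u_\epsilon-f)\|_{\mathcal H}=O(\epsilon^2)$. By \eqref{eq:Reps}, $\|u_\epsilon-R_\epsilon f\|_{\mathcal H}=O(\epsilon)$. Finally, $u_\epsilon\to Ww$ pointwise and $|u_\epsilon|\le Cx^{(n-2)/2}$, so $u_\epsilon\to Ww$ in $\calS'(X)$.
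\end{proof}

\end{document}
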